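# On the sharp threshold for global well-posedness of the nonlocal Fokas–Lenells equation on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the optimal $L^1$ smallness condition for global solvability of the reverse space-time nonlocal Fokas–Lenells equation. Yan, Zhang and Zhu considered data in $H^3(\mathbb R)\cap H^{2,1}(\mathbb R)$ whose effective potential has $L^1$ norm below $\ln(3/2)$. We prove that the solution is global and bounded whenever this norm is at most $2$, assuming only $q_0\in L^2$ and $q_0',q_0''\in L^1$. The constant $2$ is sharp: smooth compactly supported data with norm arbitrarily close to $2$ blow up in finite time. We also show that a solution remains in $H^{2,1}(\mathbb R)$ if and only if its datum satisfies two explicit compatibility conditions, which corrects the weighted part of the earlier statement.

*MSC:* 35Q15, 35Q51, 35A01, 35B44, 37K15

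*Keywords:* Nonlocal Fokas–Lenells equation; Riemann–Hilbert problem; Global well-posedness; Sharp threshold; Blow-up.

## 1. Introduction

The Fokas–Lenells (FL) equation $q_{xt}-q+i|q|^2q_x=0$ is the first negative flow of the Kaup–Newell hierarchy and models short pulses in optical fibers [1, 2]. Its Cauchy problem on the line has been studied by inverse scattering in [3, 4], following the treatment of the derivative nonlinear Schrödinger (NLS) equation in [5].

Nonlocal reductions of integrable systems, introduced by Ablowitz and Musslimani [6], behave differently. Solutions of the nonlocal NLS equation can blow up from data that are small in $H^1$ [7]. Global existence for small localized data is known for the nonlocal NLS [8, 9], mKdV [10] and derivative NLS [11] equations, and for the unreduced cubic system [12].

We study the reverse space-time nonlocal Fokas–Lenells (nFL) equation
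$$q_{xt}-q+iqp\,q_x=0,\qquad p(x,t)=q(-x,-t),\qquad q(x,0)=q_0(x).\tag{1.1}$$
The pair $(q,p)$ solves
$$q_{xt}=q-iqp\,q_x,\qquad p_{xt}=p+iqp\,p_x.\tag{1.2}$$
This system is the compatibility condition of $\phi_x=\mathsf X\phi$ and $\phi_t=\mathsf T\phi$, where $z=\lambda^2$ and
$$\mathsf X=iz\sigma_3+i\lambda Q_x,\qquad \mathsf T=-\frac{i}{4z}\sigma_3+\frac1{2\lambda}Q\sigma_3+\frac i2qp\,\sigma_3,\qquad Q=\begin{pmatrix}0&p\\q&0\end{pmatrix}.\tag{1.3}$$
Write $p_0(x)=q_0(-x)$, $u=q_0'$ and $v=p_0'$. The effective potential is
$$\widetilde Q_0=\begin{pmatrix}D&B\\A&-D\end{pmatrix},\qquad A=u'+\tfrac i2u^2v,\quad B=-\tfrac i2v,\quad D=\tfrac i2uv.\tag{1.4}$$
Yan, Zhang and Zhu [13, Theorem 1.1] state global well-posedness of (1.1) in $H^3\cap H^{2,1}$ when $\|\widetilde Q_0\|_1<\ln(3/2)\approx0.405$. We know of no other well-posedness result for (1.1).

Their constant comes from keeping both reflection coefficients below one in modulus. We use instead the Riemann–Hilbert (RH) problem whose jump matrix has unit diagonal (see [14]), and require only that the numerical range of this matrix omit the origin. This is the local sectoriality condition of factorization theory [15]. A path-length argument in the spirit of Lyapunov's stability inequality shows that it holds up to norm $2$. The identity behind Zhou's vanishing lemma [16] then yields a priori bounds. For blow-up, we use a factorization problem on a circle, an idea due to Krichever [17], and estimate the spectral radius of the resulting operator.

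### 1.1 Main results

Let $\mathcal X=\{f\in L^2(\mathbb R):f',f''\in L^1(\mathbb R)\}$, with its natural norm. For $q_0\in\mathcal X$ put
$$\rho(q_0)=\|uv\|_1+\sqrt{2\|u\|_1\|A\|_1}\ \le\ \|uv\|_1+\tfrac12\|u\|_1+\|A\|_1=\|\widetilde Q_0\|_1.\tag{1.5}$$
The quantity $\rho$ is invariant under the scaling $q\mapsto s^{-1/2}q(sx,t/s)$ of (1.1).

A *solution* is a distributional solution that is continuous in $t$ with values in $H^1$. We show in Section 3 that each $q_0\in H^1$ has a unique maximal solution, defined on an interval $(-T^*,T^*)$.

**Theorem 1.1.** *Let $q_0\in\mathcal X$ satisfy $\|\widetilde Q_0\|_1\le2$, or more generally $\rho(q_0)\le2$. Then (1.1) has a unique global solution*
$$q\in C(\mathbb R;H^1(\mathbb R))\cap L^\infty(\mathbb R^2).$$
*If also $q_0\in H^k$ for an integer $k\ge1$, then $q\in C(\mathbb R;H^k)$. For each $T>0$, the map $q_0\mapsto q$ is Lipschitz from $H^k$ to $C([-T,T];H^k)$ on every set of such data that is bounded in $H^k$ and relatively compact in $\mathcal X$. For $k\le3$ this includes all sets of such data that are bounded in $H^3\cap H^{2,1}$.*

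**Theorem 1.2.** *For every $\varepsilon>0$ and $k\ge1$ there is $q_0\in C_c^\infty(\mathbb R)$ with*
$$\|\widetilde Q_0\|_1<2+\varepsilon,\qquad\|q_0\|_{H^k}<\varepsilon,\qquad T^*<\infty.$$
*Its solution satisfies $\|q(t)\|_{H^1}+\|q(-t)\|_{H^1}\to\infty$ as $t\uparrow T^*$.*

**Theorem 1.3.** *For $q_0\in H^{2,1}(\mathbb R)$ of any size, the following are equivalent.*

*(a) $q\in C([-T,T];H^{2,1})$ for some $T\in(0,T^*)$.*

*(b) $q\in C((-T^*,T^*);H^{2,1})$.*

*(c) There are $q_1,q_2\in H^1$ such that, with $p_1(x)=-q_1(-x)$,*
$$q_1'=q_0-iq_0p_0q_0',\qquad q_2'=q_1-i\,(q_1p_0q_0'+q_0p_1q_0'+q_0p_0q_1').\tag{1.6}$$

*On such data, for $T<T^*$, the map $(q_0,q_1,q_2)\mapsto q$ is locally Lipschitz from $H^{2,1}\times H^1\times H^1$ to $C([-T,T];H^{2,1})$.*

**Remark 1.4.** For $q_0\in H^3\cap H^{2,1}$ with $\|\widetilde Q_0\|_1\le2$, the conclusion $q\in C(\mathbb R;H^3\cap H^{2,1})$ therefore holds exactly when (1.6) does. The data constructed for Theorem 1.2 satisfy (1.6), so $2$ is also sharp in this class.

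Condition (1.6) is missing from [13, Theorem 1.1]. For small $\epsilon>0$, the datum $q_0=\epsilon e^{-x^2}$ satisfies every hypothesis of that theorem. However, $\int(q_0-iq_0p_0q_0')\,dx=\epsilon\sqrt\pi\ne0$, so no $q_1$ exists. In [13, Proposition 3.8] the vanishing of this integral is deduced from the equation, which presupposes a solution with the decay in question. Our proofs do not rely on the results of [13].

Section 2 treats the direct scattering problem, and Section 3 the local theory and time evolution. Section 4 constructs and estimates the RH problem. The three theorems are proved in Sections 5, 6 and 7.

**Notations.** We write $\|\cdot\|_r$ for the $L^r(\mathbb R)$ norm. As in [13], the $L^1$ norm of a matrix is the sum of the $L^1$ norms of its entries, and $H^{2,1}=\{f:\langle x\rangle\partial^jf\in L^2,\ j\le2\}$. The $\sigma_j$ are the Pauli matrices, $\psi_j$ is the $j$-th column of $\psi$, and $\mathcal H^2_\pm$ are the Hardy spaces of $\mathbb C^\pm$.

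The embedding $H^3\cap H^{2,1}\subset\mathcal X$ is compact, and $C_c^\infty$ is dense in $\mathcal X$. Since $\|f'\|_\infty\le\|f''\|_1$, we have $\mathcal X\subset H^1$, and $q_0\mapsto\widetilde Q_0$ is continuous from $\mathcal X$ to $L^1$.

## 2. Direct scattering problem: scattering data and numerical range

### 2.1 Jost solutions

Let $q_0\in C_c^\infty(-R,R)$. Let $\psi^\pm e^{izx\sigma_3}$ solve $\phi_x=\mathsf X\phi$ at $t=0$, with $\psi^\pm=I$ for $\pm x\ge R$. By the Volterra series, $\psi^\pm$ is entire in $\lambda$, its diagonal entries are even, its off-diagonal entries are odd, and
$$\psi^\pm=I+i\lambda Q+O(\lambda^2),\qquad\lambda\to0.\tag{2.1}$$
Define $S$ by $\psi^-=\psi^+e^{izx\sigma_3}Se^{-izx\sigma_3}$, so that $\det S=1$. From $v(x)=-u(-x)$ we get $\psi^+(x)=\sigma_1\psi^-(-x)\sigma_1$, and hence $S^{-1}=\sigma_1S\sigma_1$. Thus
$$S=\begin{pmatrix}a(z)&-\lambda\beta(z)\\\lambda\beta(z)&\breve a(z)\end{pmatrix},\qquad\beta(z)=i\int u\,\psi^-_{11}e^{2izx}dx,\tag{2.2}$$
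with $a(0)=1$ and $\beta(0)=0$.

The substitution $\Phi=(\phi_1,\,u\phi_1-2\lambda\phi_2)^T$, used in [13] following [5], turns the spectral problem into
$$\Phi_x=(iz\sigma_3+\widetilde Q_0)\Phi.\tag{2.3}$$
We will apply the next estimate in both $x$ and $t$.

**Proposition 2.1.** *Let $c_j,d_j\in C^1[s_0,s_1]$ and*
$$f'=d_1f+c_1g,\qquad g'=(\mu+d_2)g+c_2f.$$
*Suppose $f(s_0)=1+O(\mu^{-1})$ and $g(s_0)=O(\mu^{-1})$ as $\mu\to\infty$ in $\operatorname{Re}\mu\le0$. Then $g=O(\mu^{-1})$ and $f=\exp\int_{s_0}^sd_1+O(\mu^{-1})$.*

*Proof.* We have
$$g(s)=e^{\int_{s_0}^s(\mu+d_2)}g(s_0)+\int_{s_0}^se^{\mu(s-r)}e^{\int_r^sd_2}c_2(r)f(r)\,dr.$$
Since $|e^{\mu(s-r)}|\le1$, Gronwall's inequality bounds $f$ and $g$, and hence $f'$. One integration by parts gives $g=O(\mu^{-1})$. The equation for $f$ gives the remaining claim. ∎

Apply this to (2.3), integrating from $\pm R$, and use the reflection symmetry for the second columns. With $m_\pm=\int_{\pm\infty}^xuv$, we obtain, as $z\to\infty$ in $\overline{\mathbb C^\pm}$,
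$$\psi_1^\pm=\begin{pmatrix}e^{im_\pm/2}+O(z^{-1})\\O(\lambda^{-1})\end{pmatrix},\qquad\psi_2^\mp=\begin{pmatrix}O(\lambda^{-1})\\e^{-im_\mp/2}+O(z^{-1})\end{pmatrix}.\tag{2.4}$$
In particular, $a=a_\infty+O(z^{-1})$ in $\overline{\mathbb C^-}$, where $a_\infty=e^{i(m_--m_+)/2}=\exp\int D$.

### 2.2 Scattering data for general potentials

For a trace-free matrix $\mathcal A\in L^1$, let $\mathcal S[\mathcal A]=\Xi(+\infty)$, where $\Xi'=\mathcal A\Xi$ and $\Xi(-\infty)=I$. The scattering matrix of (2.3) is $\mathcal S(z)=\mathcal S[e^{-izx\sigma_3}\widetilde Q_0e^{izx\sigma_3}]$.

The following standard facts hold for every trace-free $L^1$ potential. They follow from the Volterra series, Proposition 2.1 and density.

- $\mathcal S$ is continuous on $\mathbb R$, and its off-diagonal entries vanish at infinity.
- $\mathcal S_{11}$ is analytic in $\mathbb C^-$, continuous on the closure, and tends there to $\exp\int D$ at infinity.
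- In the respective supremum norms, both are Lipschitz functions of the potential on bounded subsets of $L^1$.

For $q_0\in C_c^\infty$, conjugating (2.2) by $\operatorname{diag}(1,-2\lambda)$ gives
$$\mathcal S(z)=\begin{pmatrix}a&\beta/2\\-2z\beta&\breve a\end{pmatrix}.\tag{2.5}$$
By density, $\mathcal S$ has this form for all $q_0\in\mathcal X$, with $\beta(0)=0$. This defines $a$ and $\beta$ on $\mathcal X$.

For $q_0\in C_c^\infty$ we also have
$$\|\langle z\rangle\beta\|_\infty+\|\beta\|_2+\|\beta/z\|_2\le C(\|q_0\|_{\mathcal X}).\tag{2.6}$$
Indeed, (2.5) gives everything except the bound on $\beta/z$ over $[-1,1]$. On that interval the Volterra series gives $|\psi_{11}^--1|\le C(\|u\|_1)|z|$. So (2.2) yields $\beta/z=2\int q_0e^{2izx}dx+O(1)$, and Plancherel's theorem applies.

### 2.3 The numerical range condition

For $\kappa>0$ let
$$J_0(z)=\begin{pmatrix}1&-\kappa\beta\\-\kappa^{-1}z\beta&1\end{pmatrix}.$$
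For a unit row vector $\xi$ and $\zeta=2\xi_1\bar\xi_2$, we have $\xi J_0\xi^*=1-\frac12\beta(\kappa\zeta+\kappa^{-1}z\bar\zeta)$.

We call $q_0\in\mathcal X$ *admissible* if $a$ has no zero in $\overline{\mathbb C^-}$ and, for some $\kappa>0$,
$$\beta(z)(\kappa\zeta+\kappa^{-1}z\bar\zeta)\ne2\qquad\text{for all }z\in\mathbb R,\ |\zeta|\le1.\tag{2.7}$$

**Proposition 2.2.** *If $\rho(q_0)\le2$, then $q_0$ is admissible.*

*Proof.* Assume $q_0\ne0$. Then $A\not\equiv0$, since $u'=-Du$ has no nonzero integrable solution. Take $\kappa^2=\|A\|_1/(2\|u\|_1)$, fix $z\in\mathbb R$, and set
$$\mathcal A=\begin{pmatrix}D&\tilde B\\\tilde A&-D\end{pmatrix},\qquad\tilde A=\frac{Ae^{2izx}}{2\kappa},\qquad\tilde B=2\kappa Be^{-2izx}.$$
Then $\|\mathcal A\|_1=\rho(q_0)=:\rho$. For $0\le s\le1$ put $\mathcal S^s=\mathcal S[s\mathcal A]$, and define the real-linear map
$$\ell_s(\zeta)=\zeta\mathcal S^s_{12}-\bar\zeta\mathcal S^s_{21}.$$
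By (2.5), $\ell_1(\zeta)$ is the left side of (2.7). We claim that $\ell_s(\zeta)\ne2$ for all $s\in[0,1]$ and $|\zeta|\le1$.

*Step 1: reduction to $|\zeta|=1$.* Suppose the claim fails. By compactness there is a least $s$ at which it fails, and $s>0$ because $\ell_0=0$. If $\ell_s$ is invertible, then $|\ell_s^{-1}(2)|=1$, since otherwise the claim would fail for slightly smaller $s$. If $\ell_s$ is not invertible, move $\zeta$ along its kernel to the unit circle. In both cases $\ell_s(\zeta)=2$ for some $|\zeta|=1$.

*Step 2: the path-length inequality.* The matrix
$$\begin{pmatrix}0&-\bar\zeta\\\zeta&0\end{pmatrix}\mathcal S^s$$
has determinant $1$ and trace $2$, so it has the eigenvalue $1$. Hence there is a nonzero solution $(f,g)^T$ of $\Xi'=s\mathcal A\Xi$ with
$$f(+\infty)=\bar\zeta g(-\infty),\qquad\bar\zeta g(+\infty)=-f(-\infty).$$
Traversing $f$ and then $\bar\zeta g$ gives a continuous path $h$ from $f(-\infty)$ to $-f(-\infty)$. Multiply the solution by a constant so that $|h|\le1$ and $h$ passes through $1$. The part of $h$ after that point, followed by the negative of the part before it, joins $1$ to $-1$. Therefore
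$$2\le\int(|f'|+|g'|)\le s\int\big(|D||f|+|\tilde B||g|+|\tilde A||f|+|D||g|\big)\le s\rho\le2.\tag{2.8}$$
This is a contradiction unless $s=1$ and $\rho=2$.

*Step 3: the case of equality.* Now $s=1$, and $z\ne0$ because $\beta(0)=0$. The path from $1$ to $-1$ has length $2$, so $f$ and $\bar\zeta g$ take values in $[-1,1]$.

Equality in (2.8) gives $|f'|=|D|+|\tilde B|$ almost everywhere, and $|f|=1$ almost everywhere on $\{D\ne0\}$. But $f'=0$ almost everywhere on $\{|f|=1\}$. Hence $D=0$ and $A=u'$.

The equations become $f'=(\zeta\tilde B)(\bar\zeta g)$ and $(\bar\zeta g)'=(\bar\zeta\tilde A)f$. Almost everywhere, $|g|=1$ where $\tilde B\ne0$ and $|f|=1$ where $\tilde A\ne0$. So $\zeta\tilde B$ and $\bar\zeta\tilde A$ are real.

Since $v(x)=-u(-x)$, the reality of $\zeta\tilde B$ says that $w=i\zeta ue^{2izx}$ is real. The reality of $\bar\zeta\tilde A$ then says that
$$\operatorname{Re}(\bar\zeta^2)\,w'+2z\operatorname{Im}(\bar\zeta^2)\,w=0.$$
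The two coefficients are not both zero, and $w\in L^1$. Thus $w=0$, contrary to $q_0\ne0$. This proves the claim, and with it (2.7).

*Step 4: zeros of $a$.* The matrix
$$\begin{pmatrix}1&-\mathcal S^s_{12}\\\mathcal S^s_{21}&1\end{pmatrix}$$
has numerical range $\{1-\ell_s(\zeta)/2:|\zeta|\le1\}$, which omits $0$. So its determinant $\mathcal S^s_{11}\mathcal S^s_{22}$ is nonzero. Thus $\mathcal S^s_{11}$ has no zero on $\mathbb R\cup\{\infty\}$ for any $s\in[0,1]$. Since $\mathcal S^0_{11}=1$, the argument principle shows that $a=\mathcal S^1_{11}$ has no zero in $\mathbb C^-$. ∎

**Proposition 2.3.** *Each admissible datum has a bounded open neighborhood $\mathcal U\subset\mathcal X$ with the following property. There are $\kappa,\eta>0$ and a bounded analytic function $\omega$ on $\mathbb C^+$ such that, for all data in $\mathcal U$,*
$$|a|\ge\eta\ \text{ on }\overline{\mathbb C^-},\qquad\operatorname{Re}\big(\omega(z)\,\xi J_0(z)\xi^*\big)\ge\eta|\xi|^2\quad(z\in\mathbb R,\ \xi\in\mathbb C^2).\tag{2.9}$$

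*Proof.* For the given datum, the numerical range of $J_0(z)$ is compact and convex, contains $1$, and omits $0$. So the angles $\varphi\in(-\pi/2,\pi/2)$ for which $e^{i\varphi}J_0(z)$ has positive definite Hermitian part form a nonempty open interval. An angle that works at $z$ also works nearby. The angle $0$ works for large $|z|$, because $J_0\to I$.

A partition of unity gives $\varphi\in C_c^\infty(\mathbb R)$ such that the Hermitian part of $e^{i\varphi}J_0$ is uniformly positive definite. Put
$$\omega(z)=\exp\Big(\frac1\pi\int\frac{\varphi(s)}{s-z}\,ds\Big).$$
Then $\omega^{\pm1}$ are bounded and $\arg\omega=\varphi$ on $\mathbb R$. This proves (2.9) for the given datum. After decreasing $\eta$, it holds nearby with the same $\omega$, because $a$, $\beta$ and $z\beta$ depend continuously on the datum in the supremum norm. ∎

## 3. Local solutions and time evolution

### 3.1 Local well-posedness

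System (1.2) has the form
$$Y_{xt}=Y+\mathcal N(Y),\qquad\mathcal N(Y)=\mathcal T(Y,Y,Y_x),\tag{3.1}$$
where $Y$ takes values in $\mathbb C^n$ and $\mathcal T$ is complex trilinear. We need this generality in Section 7.

**Proposition 3.1.** *For $Y_0\in H^1$, system (3.1) has a unique maximal solution. Its $H^1$ norm tends to infinity at any finite endpoint of the maximal interval. On a compact subinterval $I\ni0$ the following hold.*

*(i) The solution map is defined and holomorphic from an $H^1$ neighborhood of $Y_0$ to $C(I;H^1)$.*

*(ii) If $Y_0\in H^k$, then $Y\in C(I;H^k)$, with a bound depending only on $|I|$, $\|Y_0\|_{H^k}$ and $\|Y\|_{C(I;H^1)}$. The solution map is Lipschitz in $H^k$ on sets where these quantities are bounded.*

*(iii) If $Y_0\in C_c^\infty(-R,R)$, then for $t\ge0$ the solution is smooth and vanishes for $x\ge R$.*

*Proof.* Let $\Lambda(t)$ be the unitary Fourier multiplier $e^{-it/\xi}$, and define
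$$\widehat{\mathcal IF}(\xi,t)=\frac1{i\xi}\int_0^te^{-i(t-s)/\xi}\hat F(\xi,s)\,ds.$$
Write out $\hat F$ and apply Minkowski's inequality in $x$, the substitution $\tau=1/\xi$, and Plancherel's theorem in $s$. This gives
$$\|\mathcal IF(t)\|_2\le\|F\|_{L^1_xL^2_t},$$
a dual smoothing estimate of the kind used in [18]. Applied on short time intervals, it also gives continuity in $t$. Moreover,
$$\partial_x\mathcal IF=\int_0^t\Lambda(t-s)F(s)\,ds,\qquad(\mathcal IF)_{xt}=\mathcal IF+F.$$
So for $F\in L^1_xL^2_t\cap L^1_tL^2_x$, the function $\Lambda(t)Y_0+\mathcal IF$ solves $Y_{xt}=Y+F$. It is the only solution with datum $Y_0$, because on each set $|\xi|>\epsilon$ the equation is a linear ODE with bounded coefficient.

For $|I|\le1$ put
$$\|Y\|_{Z^k}=\|Y\|_{C(I;H^k)}+\|Y_{xt}\|_{L^1_tL^2_x}.$$
Then $\|\Lambda(t)Y_0\|_{Z^k}\le2\|Y_0\|_{H^k}$. Integration in $t$ gives $\|Y_x\|_{L^2_xL^\infty_t}\le\|Y\|_{Z^1}$. Hölder's inequality gives
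$$\|\mathcal T(V_1,V_2,\partial_xV_3)\|_{L^1_xL^2_t}\le C\|V_1\|_{L^\infty_{x,t}}\|V_2\|_{L^2_{x,t}}\|\partial_xV_3\|_{L^2_xL^\infty_t}.\tag{3.2}$$
Combine this with the Sobolev product estimates, including the Moser estimate $\|\mathcal N(Y)\|_{H^{k-1}}\le C\|Y\|_\infty^2\|Y\|_{H^k}$. We obtain
$$\begin{aligned}\|\mathcal I\mathcal T(V_1,V_2,\partial_xV_3)\|_{Z^k}&\le C|I|^{1/2}\prod_j\|V_j\|_{Z^k},\\ \|\mathcal I\mathcal N(Y)\|_{Z^k}&\le C|I|^{1/2}\|Y\|_{Z^1}^2\|Y\|_{Z^k}.\end{aligned}\tag{3.3}$$

By the first bound, the polynomial map $Y\mapsto\Lambda(t)Y_0+\mathcal I\mathcal N(Y)$ is a contraction on a ball of $Z^k$, for a time depending only on $\|Y_0\|_{H^k}$. Its fixed point is holomorphic and Lipschitz in $Y_0$. Every solution lies in $Z^1$ by (3.1), which gives uniqueness. The second bound controls the $H^k$ norm on steps whose length depends only on the $H^1$ norm. Iteration proves the blow-up alternative, (i) and (ii).

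For $t\ge0$, the function $e^{-it/\xi}$ is bounded and analytic in $\operatorname{Im}\xi>0$. By the Paley–Wiener theorem, $\Lambda(t)$ preserves support in $(-\infty,R]$. So does $\partial_x\mathcal I$, and hence so does $\mathcal I$, since $\mathcal IF(t)\in L^2$. The Picard iterates therefore vanish for $x\ge R$. Smoothness follows from (ii) and the identity $Y_t=-\int_x^R(Y+\mathcal N(Y))$. ∎

If $(q,p)$ solves (1.2), so does $(p(-x,-t),q(-x,-t))$. When $p_0(x)=q_0(-x)$, uniqueness shows that the maximal interval is symmetric and that $p(x,t)=q(-x,-t)$. Thus (1.1) is equivalent to (1.2) with these data, and it suffices to estimate $Y=(q,p)$ for $t\ge0$.

### 3.2 Time evolution of the Jost solutions

Let $q_0\in C_c^\infty(-R,R)$ and $0\le t<T^*$. Let $U$ solve $U_t=\mathsf TU$ with $U|_{t=0}=I$. It is holomorphic in $0<|\lambda|\le\infty$, has determinant $1$, and has the same parity in $\lambda$ as $\psi^\pm$. Define
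$$\psi^\pm(x,t)=U(x,t)\,\psi^\pm(x,0)\,e^{it\sigma_3/(4z)}.\tag{3.4}$$
Then
$$\psi^-=\psi^+S_E,\qquad S_E=\begin{pmatrix}a&-\lambda\beta E\\\lambda\beta E^{-1}&\breve a\end{pmatrix},\qquad E=e^{2izx-it/(2z)}.\tag{3.5}$$
By compatibility of the Lax pair, $\psi^+e^{izx\sigma_3}$ solves the $x$-equation at time $t$. By Proposition 3.1(iii), $\psi^+=I$ for $x\ge R$. Hence $\psi^+(x,t)$ is entire in $\lambda$ and satisfies (2.1). No decay as $x\to-\infty$ is needed here.

For either $\psi=\psi^\pm$, put
$$f=\psi_{11},\quad g=\lambda^{-1}\psi_{21}-iqf,\qquad\tilde f=\psi_{22},\quad\tilde g=\lambda^{-1}\psi_{12}-ip\tilde f.$$
The equation $\psi_t=\mathsf T\psi+\frac i{4z}\psi\sigma_3$ becomes
$$\begin{aligned}f_t&=-\tfrac12pg,&g_t&=\tfrac i{2z}g-iyf,&y&=q_t+\tfrac i2q^2p,\\ \tilde f_t&=\tfrac12q\tilde g,&\tilde g_t&=-\tfrac i{2z}\tilde g-i\tilde y\tilde f,&\tilde y&=p_t-\tfrac i2qp^2.\end{aligned}\tag{3.6}$$

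## 4. The Riemann–Hilbert problem and its estimates

In this section $\mathcal U$ is as in Proposition 2.3, $q_0\in\mathcal U\cap C_c^\infty$, and $0\le t<T^*$. Constants $C$ depend only on $\mathcal U$. The $O$-terms are used only qualitatively and may depend on $q_0$, $x$ and $t$.

### 4.1 Construction on the $z$-plane

Define $M=(\psi_1^+,\psi_2^-)$ for $z\in\mathbb C^+$ and $M=a^{-1}(\psi_1^-,\psi_2^+)$ for $z\in\mathbb C^-$. By parity, the row vectors
$$n^{(1)}=(M_{11},\ \kappa\lambda^{-1}M_{12}),\qquad n^{(2)}=(M_{22},\ \kappa\lambda^{-1}M_{21})$$
are functions of $z$.

**Riemann–Hilbert Problem 4.1.** Find row vectors $n^{(j)}$, $j=1,2$, with the following properties.

1. **Analyticity:** $n^{(j)}$ is analytic in $\mathbb C^\pm$ and continuous up to $\mathbb R$ from each side.
2. **Jump condition:** $n_+^{(j)}=n_-^{(j)}J_j$ on $\mathbb R$, where $E_1=E$, $E_2=E^{-1}$ and
$$J_j=\begin{pmatrix}1&-\kappa\beta E_j\\-\kappa^{-1}z\beta E_j^{-1}&1\end{pmatrix}.$$
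3. **Behavior at infinity:** $n^{(j)}=(c_j,0)+O(z^{-1})$, with $c_1c_2=1/a_\infty$.
4. **Behavior at the origin:** $n^{(1)}=(1,i\kappa p)+O(z)$ and $n^{(2)}=(1,i\kappa q)+O(z)$.

**Proposition 4.2.** *The vectors $n^{(1)}$ and $n^{(2)}$ solve RH Problem 4.1.*

*Proof.* Away from $z=0$, property 1 holds because $a\ne0$. From (3.5) and $a\breve a+z\beta^2=1$ we get
$$M_+=M_-\begin{pmatrix}1&-\lambda\beta E\\-\lambda\beta E^{-1}&1\end{pmatrix},$$
which gives property 2.

At $t=0$, (2.4) shows that $M\to\operatorname{diag}(e^{im_+/2},e^{-im_-/2})$ in both half-planes. The error is $O(z^{-1})$ on the diagonal and $O(\lambda^{-1})$ off it. By parity, $U$ has an expansion of the same form, with a diagonal limit of determinant $1$. So (3.4) gives property 3.

For the columns of $\psi^+$, property 4 follows from (2.1) and $a=1+O(z)$. For $\psi_1^-$, we have $f=1+O(z)$ and $g=O(z)$ at $t=0$, and $\operatorname{Re}\frac i{2z}\le0$ in the closed lower half-plane. Proposition 2.1, applied to (3.6), carries these relations to time $t$. The second line of (3.6) does the same for $\psi_2^-$ in the closed upper half-plane. ∎

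### 4.2 Estimates on the potential

**Proposition 4.3.** *For all $x\in\mathbb R$ and $0\le t<T^*$,*
$$|Y(x,t)|\le C,\qquad\int_0^t|Y_t(x,s)|^2ds\le C(1+t).\tag{4.1}$$

*Proof.* *Step 1: a linear estimate.* Let $J$ be $J_1$ or $J_2$. Since $|E|=1$ on $\mathbb R$, the matrix $J$ is unitarily conjugate to $J_0$ and satisfies (2.9).

Suppose row vectors $G_\pm\in\mathcal H^2_\pm$ satisfy $G_+=G_-J+d$. The function $\omega G_+G_-^*$ is the boundary value of a function in the Hardy space $\mathcal H^1(\mathbb C^+)$, so its integral vanishes. Hence
$$\eta\|G_-\|_2^2\le\operatorname{Re}\int\omega\,G_-JG_-^*\,dz\le\|\omega\|_\infty\|d\|_2\|G_-\|_2.$$
It follows that $\|G_\pm\|_2\le C\|d\|_2$.

*Step 2: the pointwise bound.* Let $n$ be either row vector, with limits $n^0$ at the origin and $n^\infty$ at infinity. Both $n-n^\infty$ and $(n-n^0)/z$ are bounded and $O(z^{-1})$, so they lie in $\mathcal H^2_\pm$. They satisfy the relation of Step 1 with $d=n^\infty(J-I)$ and $d=n^0(J-I)/z$, respectively.

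The second entry of $n^\infty$ is zero, so these two functions $d$ involve only $\beta$ and $\beta/z$. By (2.6),
$$\|n_\pm-n^\infty\|_2\le C|n^\infty|,\qquad\|(n_\pm-n^0)/z\|_2\le C|n^0|.\tag{4.2}$$
The triangle inequality in $L^2(0,r)$ now gives
$$r^{1/2}|n^0-n^\infty|\le C|n^\infty|+Cr|n^0|.$$
Choosing $Cr^{1/2}=\frac12$ yields $|n^0|\le C'|n^\infty|$. Multiplying these bounds for the two rows, we get
$$(1+\kappa^2|p|^2)^{1/2}(1+\kappa^2|q|^2)^{1/2}\le C'^2/|a_\infty|\le C'^2/\eta.$$
This is the first estimate in (4.1).

*Step 3: the time derivative.* Write $\|h\|_*=\|h/z\|_2$, and form $f,g$ from $\psi_1^+$. By (4.2) and Step 2, $\|f-1\|_*+\|g\|_*\le C$ for all $x$ and $t$. On $I=[t_1,t_2]\subset[0,T^*)$, (3.6) gives
$$\int_Iy\,e^{-is/(2z)}ds=i\big[e^{-is/(2z)}g\big]_{t_1}^{t_2}-\int_Iy\,(f-1)\,e^{-is/(2z)}ds.$$
Take the norm $\|\cdot\|_*$ and apply Plancherel's theorem in the variable $1/(2z)$. The result is
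$$2\sqrt\pi\,\|y\|_{L^2(I)}\le C+C|I|^{1/2}\|y\|_{L^2(I)}.$$
Thus $\|y\|_{L^2(I)}\le C$ whenever $|I|$ is below a constant depending only on $\mathcal U$. The same argument with $\psi_2^-$ bounds $\tilde y$. Summing over such intervals and using Step 2 proves the second estimate. ∎

## 5. Existence of global solutions to the nFL equation

We prove global existence under the spectral condition alone.

**Theorem 5.1.** *Every admissible datum has a neighborhood $\mathcal U\subset\mathcal X$ on which all solutions are global and satisfy*
$$\|q\|_{L^\infty(\mathbb R^2)}\le C,\qquad\sup_{|t|\le T}\|q(t)\|_{H^1}\le C_T.\tag{5.1}$$
*Here $C$ depends only on $\mathcal U$, and $C_T$ only on $\mathcal U$ and $T$.*

*Proof.* Take $\mathcal U$ from Proposition 2.3. First let $q_0\in\mathcal U\cap C_c^\infty(-R,R)$. Fix $T$, let $\tau<\min(T,T^*)$, and put $\mathcal E=\sup_{[0,\tau]}\|Y(t)\|_2$. All time norms below are over $[0,\tau]$.

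Since $\operatorname{Re}\langle Y,Y_x\rangle=0$ and $|Y|\le C$, equation (3.1) gives $\frac d{dt}\|Y_x\|_2^2\le C\|Y_x\|_2^2$. So $\|Y_x\|_2\le C_T$, and
$$\|Y_x\|^2_{L^2_xL^\infty_t}\le\|Y_0'\|_2^2+2\int_0^\tau\|Y_x\|_2\|Y_{xt}\|_2\,dt\le C_T(1+\mathcal E).$$
By (3.2), $\|\mathcal N(Y)\|_{L^1_xL^2_t}\le C_T\,\mathcal E(1+\mathcal E)^{1/2}$.

Equation (3.1) also gives
$$\partial_t|Y|^2=\partial_x|Y_t|^2-2\operatorname{Re}\big(\mathcal N(Y)\cdot\overline{Y_t}\big).$$
Integrate this over $(x_0,R)\times(0,t)$. The boundary term vanishes at $R$ and is nonpositive at $x_0$. Letting $x_0\to-\infty$ and using (4.1), we get
$$\mathcal E^2\le\|Y_0\|_2^2+2\|\mathcal N(Y)\|_{L^1_xL^2_t}\|Y_t\|_{L^\infty_xL^2_t}\le C_T(1+\mathcal E)^{3/2}.$$
So $\mathcal E\le C_T$, independently of $\tau$. The blow-up alternative gives $T^*=\infty$, and (5.1) follows.

A general $q_0\in\mathcal U$ is an $H^1$ limit of data in $\mathcal U\cap C_c^\infty$. By Proposition 3.1(i), its solution obeys the same bounds on compact subintervals of $(-T^*,T^*)$. Hence it too is global. ∎

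*Proof of Theorem 1.1.* Proposition 2.2 and Theorem 5.1 give a bounded global solution. Uniqueness and persistence in $H^k$ come from Proposition 3.1.

The set $\{\rho\le2\}$ is closed in $\mathcal X$. A relatively compact subset of it is therefore covered by finitely many neighborhoods $\mathcal U$, so (5.1) holds uniformly on that subset. Proposition 3.1(ii) gives the Lipschitz bound. ∎

## 6. Finite-time blow-up above the threshold

### 6.1 A spectral criterion for blow-up

Let $q_0\in C_c^\infty(-R,0)$. Then $\mathsf X$ is lower triangular for $x<0$ and upper triangular for $x>0$ at $t=0$. Direct integration gives
$$\beta=2z\int q_0e^{2izx}dx,\qquad a=1-z\beta^2,\qquad S_E=\begin{pmatrix}1&-\lambda\beta E\\0&1\end{pmatrix}\begin{pmatrix}1&0\\\lambda\beta E^{-1}&1\end{pmatrix}.\tag{6.1}$$

We work in $L^2(d\vartheta/2\pi)$ on the circle $z=\frac14e^{i\vartheta}$. At the point $(x,t)=(-N,N/4)$, with $N\ge R$, we have $E=e^{-iN\cos\vartheta}$. Let $P$ be the orthogonal projection onto the negative powers of $z$, and set
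$$\Pi=E(1-P)E^{-1},\qquad K_N=P\,z\beta\,\Pi\,\beta\,P.$$
Then $\Pi$ is also an orthogonal projection. For smooth $G$ the commutator $[P,G]$ is trace class, because $[P,e^{im\vartheta}]$ has trace norm $|m|$. Hence $K_N$ is trace class.

**Proposition 6.1.** *If $1$ is an eigenvalue of $K_N$, then $T^*\le N/4$.*

*Proof.* Suppose $T^*>N/4$ and $f=K_Nf$. Define
$$g=(1-P)(\beta E^{-1}f),\qquad h=-P(\beta E^{-1}f),\qquad l=-(1-P)(z\beta Eg).$$
Since $f=P(z\beta Eg)$, formula (6.1) gives $S_E(f,\lambda h)^T=(l,\lambda g)^T$. By (3.5),
$$\psi^-\begin{pmatrix}f\\\lambda h\end{pmatrix}=\psi^+\begin{pmatrix}l\\\lambda g\end{pmatrix}\qquad\text{on }|\lambda|=\tfrac12.$$
As $x\le-R$, we have $\psi^-=Ue^{it\sigma_3/(4z)}$, which is holomorphic in $0<|\lambda|\le\infty$. So the left side contains only negative powers of $\lambda$. Since $\psi^+$ is entire, the right side contains only nonnegative powers. Both sides therefore vanish, and $\det\psi^-=1$ gives $f=0$. ∎

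### 6.2 Trace asymptotics

**Proposition 6.2.** *Let $F=z\beta^2$. The trace norm of $K_N$ is $O(N)$, and for each $n\ge1$,*
$$\lim_{N\to\infty}\frac{\operatorname{tr}K_N^n}{N}=\gamma_n:=\frac1{2\pi}\int_0^\pi F\big(\tfrac14e^{-i\vartheta}\big)^n\sin\vartheta\,d\vartheta.\tag{6.2}$$

*Proof.* Let $\mathcal B=P\Pi P$, so that $0\le\mathcal B\le1$. We compare the traces of $\mathcal B$ and $\mathcal B^2$, as in Landau's method [19].

For smooth $G$, the commutator $[\Pi,G]=-E[P,G]E^{-1}$ has trace norm independent of $N$. Hence, in trace norm,
$$K_N^n=F^n\mathcal B^n+O_n(1).\tag{6.3}$$

Let $L=-i\partial_\vartheta$ and $s_-=\max(-s,0)$. Computing in the Fourier basis, with subscripts denoting Fourier coefficients,
$$\operatorname{tr}(PG\Pi P)=\sum_{m<0}|m|\,(GE)_m\overline{E_m}=\langle L_-(GE),E\rangle=N\langle(L_N)_-G,1\rangle.$$
Here $L_N=N^{-1}E^{-1}LE=N^{-1}L+\sin\vartheta$.

The self-adjoint operators $L_N$ converge to $\sin\vartheta$ on the common core of smooth functions. Therefore $\phi(L_N)\to\phi(\sin\vartheta)$ strongly for every bounded continuous $\phi$ [20, Theorems VIII.25 and VIII.20]. Apply this with $\phi(s)=s_-/(s+i)$ to the convergent vectors $(L_N+i)G$. Since $\operatorname{tr}(G\mathcal B)=\operatorname{tr}(PG\Pi P)+O(1)$, we obtain
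$$\frac{\operatorname{tr}(G\mathcal B)}N\to\frac1{2\pi}\int_{-\pi}^\pi G\,(\sin\vartheta)_-\,d\vartheta.\tag{6.4}$$
Taking $G=1$ and using (6.3) proves the bound on the trace norm.

Next, the functions $e_j=Ee^{ij\vartheta}$ form an orthonormal eigenbasis of $H=L-N\sin\vartheta$, with eigenvalues $j$. The projection $\Pi$ selects the indices $j\ge0$. Thus
$$\operatorname{tr}(\mathcal B-\mathcal B^2)=\|(1-\Pi)P\Pi\|_{HS}^2=\sum_{j\ge0>m}|\langle Pe_j,e_m\rangle|^2.$$
We also have
$$\sum_{j,m}(j-m)^2|\langle Pe_j,e_m\rangle|^2=\|[H,P]\|_{HS}^2=N^2\|[\sin\vartheta,P]\|_{HS}^2=\tfrac12N^2.$$
For an integer $r\ge1$, the terms of the first sum with $j<r$ contribute at most $r$. The others contribute at most $N^2/(2r^2)$. Taking $r=\lceil N^{2/3}\rceil$ gives $\operatorname{tr}(\mathcal B-\mathcal B^2)=O(N^{2/3})$.

Since $0\le\mathcal B-\mathcal B^n\le(n-1)(\mathcal B-\mathcal B^2)$, we may replace $\mathcal B^n$ by $\mathcal B$ in (6.3), with error $o(N)$. Then (6.4) gives (6.2). ∎

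### 6.3 Proof of Theorem 1.2

Fix $\chi\in C_c^\infty(-2,-1)$ with $\chi\ge0$ and $\int\chi=1$. Put $\chi_\delta(x)=\delta\chi(\delta x)$ and
$$q^\delta=16\,\partial_x^2\big(e^{-ix/2}\chi_\delta\big).$$
As $\delta\to0$,
$$\|\partial_xq^\delta\|_1\to2,\qquad\|\partial_x^2q^\delta\|_1\to1,\qquad\|q^\delta\|_{H^k}\to0.$$
For $q_0=\mu q^\delta$ with $\mu\in\mathbb C$, the supports of $u$ and $v$ are disjoint. So (1.5) gives
$$\|\widetilde Q_0\|_1=|\mu|\,(2+O(\delta)).\tag{6.5}$$
These data satisfy (1.6) with $q_2=16\mu e^{-ix/2}\chi_\delta$ and $q_1=q_2'$, since all the cubic terms vanish.

Fix $\delta$, and form $F$ and $K_N$ from $q^\delta$. By (6.1),
$$F(z)=(4z)^7\Big(\int\chi_\delta(x)\,e^{2i(z-1/4)x}dx\Big)^2.$$
At $z=\frac14e^{-i\vartheta}$ the exponential has modulus $e^{(x\sin\vartheta)/2}$, with $x<0$. Hence $|F|<1$ for $0<\vartheta<\pi$. The same holds at $\vartheta=\pi$, because $|\int\chi_\delta e^{-ix}dx|<1$. Near $\vartheta=0$,
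$$F=\exp\big(-\alpha\vartheta+O(\vartheta^2)\big),\qquad\alpha=7i+\int|x|\chi_\delta\,dx,\qquad\operatorname{Re}\alpha>0.$$
Thus $|F|\le e^{-c\vartheta}$ on $[0,\pi]$ for some $c>0$. Substituting $\vartheta=s/n$ in (6.2) and using dominated convergence gives $n^2\gamma_n\to1/(2\pi\alpha^2)\ne0$.

Let $r_N$ be the spectral radius of $K_N$. For a trace class operator, the trace is the sum of the eigenvalues (Lidskii), and the sum of their moduli is at most the trace norm (Weyl); see [21]. Therefore
$$|\operatorname{tr}K_N^n|\le CN\,r_N^{\,n-1},$$
with $C$ independent of $n$ and $N$. By (6.2), $|\gamma_n|\le C(\liminf_Nr_N)^{n-1}$ for all $n\ge2$. Letting $n\to\infty$ gives $\liminf_Nr_N\ge1$.

So for some $N$, the operator $K_N$ has an eigenvalue $\nu$ with $|\nu|>(1+\delta)^{-2}$. Choose $\mu$ with $\mu^2\nu=1$. By (6.1), the operator associated with $\mu q^\delta$ is $\mu^2K_N$, which has the eigenvalue $1$. Proposition 6.1 gives $T^*\le N/4$, and Proposition 3.1 gives the divergence of the $H^1$ norm. Since $|\mu|<1+\delta$, taking $\delta$ small in (6.5) completes the proof. ∎

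**Remark 6.3.** Theorem 5.1 also covers data with arbitrarily large $\rho$. By (6.1) and the maximum principle, a datum in $C_c^\infty(-\infty,0)$ is admissible whenever $\|\beta\|_\infty\|z\beta\|_\infty<1$. Take
$$q_0=\epsilon\,m^{-1/2}\sum_{j=0}^{m-1}s_j\,\chi(x+j),$$
where $m$ is a power of two and the $s_j=\pm1$ are the Rudin–Shapiro signs, so that $|\sum s_je^{ij\vartheta}|\le\sqrt{2m}$. For a fixed small $\epsilon>0$ all these data are admissible, while $\rho(q_0)$ is a positive multiple of $\sqrt m$.

## 7. Persistence in the weighted Sobolev space

Low-frequency conditions for the persistence of weights are familiar for the Benjamin–Ono equation [22] and for equations with dispersion of negative order [23]. Here they follow from the symmetries of (3.1).

The *tangent system* consists of (3.1) together with $Z_{xt}=Z+\mathcal N'(Y)Z$. It is again of the form (3.1), for the pair $(Y,Z)$. Put $\Gamma=x\partial_x-t\partial_t$.

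**Proposition 7.1.** *Let $Y$ solve a system (3.1) on an open interval $I\ni0$.*

*(i) Let $t_0\in I$. Then $Y\in C^1(I;H^1)$ if and only if $Y(t_0)+\mathcal N(Y(t_0))=Y_1'$ for some $Y_1\in H^1$. In that case $Y_t(t_0)=Y_1$, and $(Y,Y_t)$ solves the tangent system.*

*(ii) If $xY_0'\in H^1$, then $\Gamma Y\in C(I;H^1)$, and $(Y,\Gamma Y-\frac12Y)$ solves the tangent system.*

*Proof.* (i) Necessity follows from (3.1). For sufficiency, translate so that $t_0=0$. By uniqueness for the linear equation,
$$Y-Y_0=\int_0^t\Lambda(s)Y_1\,ds+\mathcal I\big(\mathcal N(Y)-\mathcal N(Y_0)\big).$$
On $[-\epsilon,\epsilon]$ the first term has $Z^1$ norm $O(\epsilon)$. By (3.3), the second has norm at most $C\epsilon^{1/2}\|Y-Y_0\|_{Z^1}$, which is therefore $O(\epsilon^{3/2})$. So $Y$ is differentiable in $H^1$ at $t=0$, with derivative $Y_1$.

Let $\mathcal F_t$ denote the flow. Since $Y(t+\epsilon)=\mathcal F_t(Y(\epsilon))$, Proposition 3.1(i) gives $Y_t=d\mathcal F_t(Y_0)Y_1\in C(I;H^1)$. Differentiating (3.1) gives the tangent system.

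(ii) The functions $Y^\sigma(x,t)=e^{-\sigma/2}Y(e^\sigma x,e^{-\sigma}t)$ also solve (3.1). Their initial data are differentiable in $H^1$ at $\sigma=0$, with derivative $xY_0'-\frac12Y_0$. By Proposition 3.1(i), $\partial_\sigma Y^\sigma|_{\sigma=0}$ lies in $C(I;H^1)$ and solves the linearized equation. As a distribution it equals $\Gamma Y-\frac12Y$. ∎

*Proof of Theorem 1.3.* Let $Y=(q,p)$ and $I=(-T^*,T^*)$. Then $Y\in C(I;H^2)$, and $\Gamma Y\in C(I;H^1)$ by Proposition 7.1(ii).

Put $Y_1=(q_1,p_1)$ and $Y_2=(q_2,q_2(-\,\cdot))$. Conditions (1.6) and their reflections read
$$Y_1'=Y_0+\mathcal N(Y_0),\qquad Y_2'=Y_1+\mathcal N'(Y_0)Y_1.$$
Apply Proposition 7.1(i) to (3.1) and then to its tangent system. This shows that (c) is equivalent to $Y\in C^2(I;H^1)$.

Suppose for the moment only that $Y\in C^1(I;H^1)$. Then $xY_x=\Gamma Y+tY_t$ lies in $C(I;H^1)$, and so does $x\mathcal N(Y)=\mathcal T(Y,Y,xY_x)$. Also $xY_1'=xY_0+x\mathcal N(Y_0)\in H^1$. Proposition 7.1(ii), applied to $(Y,Y_t)$, gives $\Gamma Y_t\in C(I;H^1)$. By (3.1), as distributions,
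$$xY-tY_{tt}=\Gamma Y_t-x\mathcal N(Y)\in C(I;H^1).\tag{7.1}$$

If (c) holds, then (7.1) gives $xY\in C(I;H^1)$. Together with $xY_x\in C(I;H^1)$, this proves (b). Clearly (b) implies (a).

Assume (a). Then $Y_t=t^{-1}(xY_x-\Gamma Y)$ is continuous in $H^1$ on $(0,T)$. Proposition 7.1(i), with $t_0\in(0,T)$, gives $Y\in C^1(I;H^1)$. Now (7.1) shows that $Y_{tt}$ is continuous in $H^1$ on $(0,T)$. Proposition 7.1(i) for the tangent system gives $Y\in C^2(I;H^1)$, which is (c).

Finally, assume (c) and let $\mathbf Y=(Y,Y_t)$. Both $(\mathbf Y,\mathbf Y_t)$ and $(\mathbf Y,\Gamma\mathbf Y-\frac12\mathbf Y)$ solve the tangent system of the tangent system. Their initial data in $H^1$ are locally Lipschitz functions of $(q_0,q_1,q_2)\in H^{2,1}\times H^1\times H^1$. The Lipschitz assertion now follows from Proposition 3.1(i), the identity $xY_x=\Gamma Y+tY_t$, and (7.1). ∎

## References

[1] A. S. Fokas, On a class of physically important integrable equations, *Physica D* 87 (1995), 145–150.

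[2] J. Lenells, A. S. Fokas, On a novel integrable generalization of the nonlinear Schrödinger equation, *Nonlinearity* 22 (2009), 11–27.

[3] Q. Cheng, E. Fan, A Riemann–Hilbert approach to existence of global solutions to the Fokas–Lenells equation on the line, arXiv:2206.02155.

[4] Y. Li, Q. Cheng, E. Fan, Existence of global solutions to the Fokas–Lenells equation with arbitrary spectral singularities, arXiv:2512.21536.

[5] D. E. Pelinovsky, Y. Shimabukuro, Existence of global solutions to the derivative NLS equation with the inverse scattering transform method, *Int. Math. Res. Not.* (2018), 5663–5728.

[6] M. J. Ablowitz, Z. H. Musslimani, Integrable nonlocal nonlinear Schrödinger equation, *Phys. Rev. Lett.* 110 (2013), 064105.

[7] F. Genoud, Instability of an integrable nonlocal NLS, *C. R. Math.* 355 (2017), 299–303.

[8] Y. Zhao, E. Fan, Existence of global solutions to the nonlocal Schrödinger equation on the line, arXiv:2207.04151.

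[9] H. Takaoka, On inverse scattering for the nonlocal nonlinear Schrödinger equation with slowly decaying data, arXiv:2607.11502.

[10] A. Liu, E. Fan, Existence of global solutions to the nonlocal mKdV equation on the line, arXiv:2305.16802.

[11] Y. Li, X. Liu, E. Fan, Existence of global solutions for the nonlocal derivation nonlinear Schrödinger equation by the inverse scattering transform method, arXiv:2307.15837.

[12] S. Masaki, J. Segata, K. Uriya, Small-data global existence and polynomial $L^2$ growth for an integrable cubic Schrödinger system, arXiv:2612.12237.

[13] Z. Yan, G. Zhang, G. Zhu, On the global well-posedness for the nonlocal Fokas–Lenells equation with the weighted Sobolev initial data on the line, arXiv:2607.19649.

[14] L. D. Faddeev, L. A. Takhtajan, *Hamiltonian Methods in the Theory of Solitons*, Springer, 1987.

[15] K. Clancey, I. Gohberg, *Factorization of Matrix Functions and Singular Integral Operators*, Birkhäuser, 1981.

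[16] X. Zhou, The Riemann–Hilbert problem and inverse scattering, *SIAM J. Math. Anal.* 20 (1989), 966–986.

[17] I. M. Krichever, An analogue of d'Alembert's formula for the equations of the principal chiral field and for the sine-Gordon equation, *Dokl. Akad. Nauk SSSR* 253 (1980), 288–292.

[18] C. E. Kenig, G. Ponce, L. Vega, Oscillatory integrals and regularity of dispersive equations, *Indiana Univ. Math. J.* 40 (1991), 33–69.

[19] H. J. Landau, Necessary density conditions for sampling and interpolation of certain entire functions, *Acta Math.* 117 (1967), 37–52.

[20] M. Reed, B. Simon, *Methods of Modern Mathematical Physics I: Functional Analysis*, Academic Press, 1980.

[21] B. Simon, *Trace Ideals and Their Applications*, 2nd ed., American Mathematical Society, 2005.

[22] G. Fonseca, G. Ponce, The IVP for the Benjamin–Ono equation in weighted Sobolev spaces, arXiv:1004.5592.

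[23] A. Cunha, O. Riaño, A. Pastor, On the decay of solutions for the negative fractional KdV equation, *J. Fourier Anal. Appl.* 31 (2025), article 16.
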